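\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The dual horospherical Radon transform\\ for spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An incidence relation between the points of a space $X$ and a family of its submanifolds gives rise to two integral transforms. The Radon transform $\cR$ integrates a function on $X$ over each submanifold of the family. The dual transform $\cR^*$ averages a function on the family over the submanifolds passing through a given point. The family of horospheres was introduced into this setting by I.M.~Gelfand and M.I.~Graev \cite{GG59}.

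For a Riemannian symmetric space of noncompact type, J.~Hilgert, A.~Pasquale and E.B.~Vinberg \cite{HPV02} determined the dual horospherical transform of polynomial functions. On the irreducible component with highest weight $\l$ it is multiplication by $\bc(\l+\rho)$, where $\bc$ is the Harish-Chandra $\bc$-function. The product formula of S.G.~Gindikin and F.I.~Karpelevich \cite{GK62} makes this answer explicit. Related results for compact symmetric spaces and for limits of symmetric spaces were obtained in \cite{Gi06} and \cite{HO14}.

In this paper we solve the same problem for every \emph{affine spherical homogeneous space} $X=G/H$. Thus $G$ is a connected complex reductive group, $H$ is a reductive subgroup, not necessarily connected, and a Borel subgroup of $G$ has an open orbit in $X$. The last condition means that the algebra of polynomial functions is multiplicity free:
$$\C[X]=\bigoplus_{\l\in\Lambda}\C[X]_\l .$$
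Complexified symmetric spaces are a special case.

Fix maximal compact subgroups $K\subset H$ and $G_c\subset G$ with $K\subset G_c$. Let $\tau$ be the conjugation of $G$ with respect to $G_c$ and $o$ the base point of $X$. Choose a Borel subgroup $B$ such that $Bo$ is open. Let $U$ be its unipotent radical and $T=B\cap\tau(B)$. The horospheres are the translates of $Uo$. They form a homogeneous space $\Hor X$, in which we take $\cH_0=\tau(U)o$ as the base point. The dual transform $\cR^*\colon\C[\Hor X]\to\C[X]$ is
\begin{equation}\label{eq:dual}
(\cR^*\psi)(go)=\int_K\psi(gk\cH_0)\,dk .
\end{equation}
The module $\C[\Hor X]$ is also multiplicity free. Its highest weights are all the dominant weights in the group $\Xi$ generated by $\Lambda$. Let $\varphi_\l\in\C[X]$ and $\psi_\l\in\C[\Hor X]$ be the highest weight functions with $\varphi_\l(o)=\psi_\l(\cH_0)=1$. As $\cR^*$ is equivariant, it annihilates the components with $\l\notin\Lambda$, and it is determined by the constants $c_\l$ in
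$$\cR^*\psi_\l=c_\l\varphi_\l\qquad(\l\in\Lambda).$$

Let $\rho$ be the half-sum of the positive roots of $G$ that are not orthogonal to $\Lambda$. We extend it to a linear form on $\mathfrak g$ vanishing on the root subspaces, and call $B$ \emph{adapted} if $\rho$ vanishes on $\mathfrak h$. Adapted Borel subgroups always exist. For a symmetric space, the Iwasawa decomposition provides one. Any other choice of $B$ only multiplies $c_\l$ by a character of $\Xi$ (Remark \ref{rem:B}).

By passing to a covering and adding a central torus, one can make $H$ connected and $\C[X]$ factorial. This may enlarge $\Lambda$, but it does not change the constants $c_\l$ (see \S\ref{section:spaces}). The following data refer to the space so obtained. Let $\Delta\subset\Xi$ be its root system, $\Delta^\vee$ the set of coroots and $W$ the little Weyl group (see \S\ref{section:roots}). Each $B$-stable prime divisor defines a linear form $\delta$ on $\Xi$, called a \emph{color}: $\delta(\l)$ is the order of $\varphi_\l$ along the divisor. Let $\Theta$ be the set of $W$-translates of the colors, and $\Theta^+$ the set of those that are nonnegative on $\Lambda$. For $\theta\in\Theta^+$, choose a color $\delta\in W\theta$ and put
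$$k_\theta=\delta(\rho),\qquad k'_\theta=\frac{m_\theta+1}{2}-k_\theta ,$$
where $m_\theta$ is the number of positive coroots of $G$ whose restrictions to $\Xi$ are positive multiples of $\theta$. With the abbreviation
$$\Gamma_\ell(x;k)=\ell(\rho)^{-\ell(x)}\,\Gamma\big(\ell(x)+k\big),$$
we define the \emph{$\bc$-function of $X$} on $\Xi\otimes\C$ by
\begin{equation}\label{eq:c}
\bc(x)=\kappa\;
\frac{\displaystyle\prod_{\gamma\in\Delta^+}\Gamma_{\gamma^\vee}(x;0)}
{\displaystyle\prod_{\theta\in\Theta^+}\Gamma_\theta(x;k_\theta)
\prod_{\theta\in\Theta^+,\ 2\theta\in\Delta^\vee}\Gamma_\theta(x;k'_\theta)},
\end{equation}
the constant $\kappa$ being fixed by $\bc(\rho)=1$. The proof will show that this does not depend on the choices of $\delta$. Our main result is as follows.

\begin{Thm}\label{thm:main}
For every affine spherical homogeneous space and every adapted Borel subgroup, $c_\l=\bc(\l+\rho)$ for all $\l\in\Lambda$.
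\end{Thm}

For symmetric spaces this is the theorem of \cite{HPV02} combined with the Gindikin--Karpelevich formula; neither is used in the proof. Horospheres in spherical spaces were studied by Vinberg and Gindikin \cite{VG18}. The question of a product formula for the $\bc$-function of a non-symmetric space was raised by Gindikin and R.~Goodman \cite{GiGo13} for the class of excellent spaces. They found, case by case, a restricted form of Weyl's dimension formula and proposed it as a hint to the answer. Theorem \ref{thm:main} gives such a formula for all affine spherical homogeneous spaces, and its proof uses no classification.

The shape of (\ref{eq:c}) was suggested by two earlier results. Y.~Sakellaridis \cite{Sa13} expressed, under additional assumptions, the unramified spherical functions of $p$-adic spherical varieties through coroots and translates of colors. F.~Knop \cite{Kn00,Kn03} found similar products for multiplicity free linear representations. From his work we borrow the name \emph{pseudoroots} for the elements of $\Theta$, and the idea of using $W$-invariant difference operators whose coefficients vanish when the shift leaves $\Lambda$. In our case these operators come from multiplication by zonal spherical functions. They show that $c_\l/c_{\l+\mu}$ is a rational function of $\l$, and they locate its poles and some of its zeros. A count of degrees and the dimension formula then determine the other zeros.

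Some special cases of (\ref{eq:c}), and an integral formula for $\bc$ at complex arguments, are collected in an appendix.

\bigskip
We use the following conventions throughout.
\begin{itemize}
\item Lie algebras are denoted by Gothic letters, and Haar measures on compact groups have mass $1$.
\item $V_\l$ is the irreducible $G$-module with highest weight $\l$, $d(\l)$ is its dimension, and $\l^*$ is the highest weight of its dual.
\item Lengths and angles of weights refer to a scalar product invariant under the Weyl group of $G$. We set $E=\Xi\otimes\C$ and extend $|x|^2$ to a quadratic polynomial on $E$.
\item $(z)_n=\Gamma(z+n)/\Gamma(z)$ for $n\in\Z$.
\end{itemize}

\section{Spaces and coverings}\label{section:spaces}

We refer to \cite{Ti11} for the basic theory of spherical varieties. The open orbit $X^\circ=Bo$ is the set where none of the $\varphi_\l$ vanishes. Its stabilizer $P$ is the common stabilizer of the lines $\C\varphi_\l$. Hence $2\rho$ is the sum of the roots in the unipotent radical $P_u$ of $P$. By the local structure theorem \cite{BLV86}, there is a Levi subgroup $L\subset P$ such that $[L,L]\subset H$ and $P_u\times Lo\to X^\circ$ is an isomorphism.

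Let $G_1\to G$ be a finite covering by the product of a torus and a simply connected semisimple group. Let $H_1$ be the identity component of the preimage of $H$, and $C=H_1/[H_1,H_1]$. Embed $H_1$ diagonally in $G_1\times C$ and set
$$\widetilde X=(G_1\times C)/H_1\cong G_1/[H_1,H_1].$$
This is a principal $C$-bundle over a finite covering of $X$, so it is an affine spherical homogeneous space of $G_1\times C$. The algebra $\C[\widetilde X]$ is factorial, because $G_1$ has trivial Picard group and $[H_1,H_1]$ has no nontrivial characters.

The open Borel orbit in $\widetilde X$ is the preimage of $X^\circ$. Therefore $\rho$ and the notion of an adapted Borel subgroup are the same for both spaces. For $\l\in\Lambda$, let $C$ act trivially on $V_\l$. Then $V_\l^{H_1}=V_\l^H$, both spaces being one-dimensional. We shall see in Proposition \ref{prop:angle} that $c_\l$ depends only on the angle between this line and the highest weight line. It is thus enough to prove Theorem \ref{thm:main} for $\widetilde X$.

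\emph{From now on, except in \S\ref{section:horos}, we assume that $H$ is connected and $\C[X]$ is factorial.}

\section{Roots and colors}\label{section:roots}

Each $B$-stable prime divisor has an equation, which is a $B$-eigenfunction. Let $\varphi_{\omega_1},\dots,\varphi_{\omega_r}$ be these equations. Unique factorization gives
$$\Lambda=\Z_{\ge0}\,\omega_1\oplus\dots\oplus\Z_{\ge0}\,\omega_r\oplus\Lambda_0,$$
where $\Lambda_0$ is the lattice of weights of invertible functions. The colors are the coordinates along $\omega_1,\dots,\omega_r$.

By a \emph{form} we mean a nonzero element of $\operatorname{Hom}(\Xi,\Z)$, extended linearly to $E$. A form $\ell$ is \emph{positive} if it is nonnegative on $\Lambda$, and \emph{negative} if $-\ell$ is positive. The positive forms are the nonempty sums of colors. The colors are primitive, and they span the edges of the cone of positive forms. We call $\mu\in\Lambda$ \emph{interior} if all colors take positive values at $\mu$.

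\begin{Lemma}\label{lem:rho}
We have $2\rho\in\Lambda$, and $\varphi_{2\rho}$ vanishes exactly on $X\setminus X^\circ$. In particular, $2\rho$ is interior.
\end{Lemma}
\begin{proof}
Choose a complement $\mathfrak a$ to $\mathfrak l\cap\mathfrak h$ in $\mathfrak l$ contained in the center of $\mathfrak l$. The space $\mathfrak n=\mathfrak a+\mathfrak p_u\subset\mathfrak b$ is $P$-stable, and $B$ acts on its top exterior power with weight $2\rho$. Since $G$ and $H$ are connected and reductive, $X$ has an invariant volume form. Evaluate it on the vector fields given by a basis of $\mathfrak n$. The result is a $B$-eigenfunction of weight $2\rho$. It is nonzero at $o$ by the local structure theorem, and it vanishes on all $B$-orbits of smaller dimension.
\end{proof}

We need two results from the theory of spherical varieties. Let $\mathcal T$ be the convex cone spanned by all $\l+\mu-\nu$ such that $\C[X]_\nu\subset\C[X]_\l\,\C[X]_\mu$. We write $\nu\le\l$ if $\l-\nu\in\mathcal T$.

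\begin{Thm}[Brion \cite{Br90}; see also \cite{Kn96}, \S1]\label{thm:brion}
The cone $\mathcal T$ is simplicial. The primitive elements of $\Xi$ on its edges form a base $\Sigma$ of a reduced root system $\Delta$. Its Weyl group $W$, generated by the orthogonal reflections $s_\sigma$ with $\sigma\in\Sigma$, preserves $\Xi$.
\end{Thm}

All roots are primitive in $\Xi$, so the coroots are forms. The elements of $\mathcal T$ are nonnegative combinations of positive roots of $G$. Hence the forms $\gamma^\vee$ with $\gamma\in\Delta^+$ are positive. By Lemma \ref{lem:rho}, every point of $\Lambda+\rho$ is strictly dominant for $\Delta^+$.

Let $\cZ$ be the algebra of $W$-invariant polynomials on $E$.

\begin{Thm}[Knop \cite{Kn94a,Kn94b}]\label{thm:knop}
There is an isomorphism $p\mapsto D_p$ of $\cZ$ onto the algebra of $G$-invariant differential operators on $X$ such that $D_p$ acts on $\C[X]_\l$ by the scalar $p(\l+\rho)$.
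\end{Thm}

In \cite{Kn94a} the shift is by the half-sum $\rho_G$ of all positive roots of $G$, and $W$ acts on the affine space $\rho_G+E$. This is the same statement, since $\rho\in E$ and $\rho_G-\rho$ is orthogonal to $E$.

\section{Horospheres}\label{section:horos}

In this section $X$ is an arbitrary affine spherical homogeneous space.

\begin{Def}
A \emph{horosphere} in $X$ is a subset of the form $gUo$ with $g\in G$.
\end{Def}

Every $U$-orbit in $X^\circ$ is a horosphere. Since $\tau(H)=H$, the orbit $\tau(B)o$ is open, and it follows that $\cH_0=\tau(U)o$ is a horosphere too. If $o\in g\cH_0$, then $g\in H\tau(U)$. So the horospheres through $o$ form the single orbit $H\cH_0$. As $K$ is Zariski dense in $H$, the integral (\ref{eq:dual}) depends only on the point $go$.

\begin{Lemma}[cf.\ \cite{VG18}]
The stabilizer of $Uo$ is the common stabilizer $S$ of the functions $\varphi_\l$.
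\end{Lemma}
\begin{proof}
The $\varphi_\l$ separate the $U$-orbits in $X^\circ$. Hence $Uo$ is given by the equations $\varphi_\l=1$ and is preserved by $S$. Conversely, the stabilizer of $Uo$ is normalized by $T$, like any closed subgroup containing $U$. It therefore preserves $TUo=X^\circ$ and lies in $P$. So it multiplies each $\varphi_\l$ by scalars, and these must equal $1$.
\end{proof}

Thus $\Hor X=G/\tau(S)$. Equip $V_\l$ with a $G_c$-invariant Hermitian product, linear in the first argument, so that $(gv\mid\tau(g)v')=(v\mid v')$. Let $v_\l$ be a unit highest weight vector. The functional $(\,\cdot\mid v')$ is $\tau(S)$-invariant if and only if $v'\in V_\l^S$. This space is $\C v_\l$ for $\l\in\Xi$ and is zero otherwise. This gives the decomposition of $\C[\Hor X]$ stated in the introduction.

The space $V_\l^H$ is nonzero exactly for $\l\in\Lambda$, and is then spanned by a unit vector $e_\l$. We have
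\begin{equation}\label{eq:matrix}
\psi_\l(g\cH_0)=(g^{-1}v_\l\mid v_\l),\qquad
\varphi_\l(go)=\frac{(g^{-1}v_\l\mid e_\l)}{(v_\l\mid e_\l)} .
\end{equation}
As in \cite{HPV02}, the constant $c_\l$ is the squared cosine of an angle.

\begin{Prop}\label{prop:angle}
$c_\l=|(v_\l\mid e_\l)|^2>0$.
\end{Prop}
\begin{proof}
We have $c_\l=(\cR^*\psi_\l)(o)=\int_K(k^{-1}v_\l\mid v_\l)\,dk$, and averaging over $K$ is the orthogonal projection onto $\C e_\l$. Finally, $(v_\l\mid e_\l)\ne0$ because $Bo$ is open.
\end{proof}

\begin{Rem}\label{rem:B}
Any other Borel subgroup with an open orbit through $o$ is $gBg^{-1}$ for some $g\in G_c$. By (\ref{eq:matrix}), its constants are $|\varphi_\l(g^{-1}o)|^2c_\l$. The factor is multiplicative in $\l$, since $\varphi_\l\varphi_\mu=\varphi_{\l+\mu}$.
\end{Rem}

\section{Representations}\label{section:reps}

\begin{Lemma}\label{lem:adapted}
The subgroup $B$ is adapted if and only if $|\varphi_{2\rho}|\le1$ on $G_co$. Adapted Borel subgroups exist.
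\end{Lemma}
\begin{proof}
Put $v=v_{2\rho}$ and $e=e_{2\rho}$. Then $(\xi v\mid v)=2\rho(\xi)$ for $\xi\in\mathfrak g$. By the Kempf--Ness theorem \cite{KN79}, this vanishes on $\mathfrak h$ if and only if $\|hv\|\ge1$ for all $h\in H$. Now $(hv\mid e)=(v\mid e)$, and the lines $\C hv$ are dense among the lines $\C gv$ with $g\in G_c$. So the condition is equivalent to $|(gv\mid e)|\le|(v\mid e)|$ for all $g\in G_c$, which is the first assertion.

For the second, conjugate $B$ by an element $g\in G_c$ maximizing $|(gv\mid e)|$. The orbit of $o$ under the new subgroup is open by Lemma \ref{lem:rho}.
\end{proof}

The \emph{zonal spherical functions} $\zeta_\l(go)=(g^{-1}e_\l\mid e_\l)$ form a basis of $\C[X]^H$, and $\zeta_\l(o)=1$. On $G_co$ they are orthogonal, and $\overline{\zeta_\l}=\zeta_{\l^*}$. In particular $\Lambda^*=\Lambda$, whence $\rho^*=\rho$. Schur's relations give
\begin{equation}\label{eq:schur}
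\int_{G_c}|\zeta_\l(go)|^2dg=\frac1{d(\l)},\qquad
\int_{G_c}|\varphi_\l(go)|^2dg=\frac1{d(\l)\,c_\l}.
\end{equation}

For $\mu\in\Lambda$ let $\Omega_\mu=\{\nu\in\Xi:|\nu|\le|\mu|\}$. This set is finite and $W$-stable. The highest weights of $V_\mu\otimes V_\l$ differ from $\l$ by weights of $V_\mu$, so
\begin{equation}\label{eq:pieri}
\zeta_\mu\zeta_\l=\sum_{\nu\in\Omega_\mu}A^\mu_\nu(\l)\,\zeta_{\l+\nu},
\end{equation}
where $A^\mu_\nu(\l)=0$ unless $\nu\le\mu$ and $\l+\nu\in\Lambda$. The component of weight $\l$ of $\zeta_\l$ is $c_\l\varphi_\l$. Comparing the components of weight $\l+\mu$ in (\ref{eq:pieri}), we get
\begin{equation}\label{eq:top}
A^\mu_\mu(\l)=c_\mu c_\l/c_{\l+\mu}.
\end{equation}

\section{Difference operators}\label{section:diff}

When $\l$ and $x$ occur in the same formula, we understand that $x=\l+\rho$. For $\nu\in\Xi$ put
$$Q_\nu(x)=\prod_{\gamma\in\Delta^+}\big(\gamma^\vee(x)\big)_{\gamma^\vee(\nu)} .$$

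\begin{Prop}\label{prop:diff}
Let $\mu\in\Lambda$. There are rational functions $a^\mu_\nu$ on $E$, $\nu\in\Omega_\mu$, such that $A^\mu_\nu(\l)=a^\mu_\nu(x)$ for all $\l\in\Lambda$ outside a hypersurface. They have the following properties:
\begin{enumerate}
\item[\rm(1)] $a^\mu_{w\nu}(wx)=a^\mu_\nu(x)$ for $w\in W$.
\item[\rm(2)] $A^\mu_\mu(\l)=a^\mu_\mu(x)$ for all $\l\in\Lambda$.
\item[\rm(3)] $Q_\mu a^\mu_\mu$ is a polynomial.
\item[\rm(4)] Let $\delta$ be a color, $w\in W$ and $\theta=-\delta\circ w$. If $\theta(\mu)>0$, then $Q_\mu a^\mu_\mu$ is divisible by $\big(\theta(x)+\delta(\rho)\big)_{\theta(\mu)}$.
\end{enumerate}
\end{Prop}
\begin{proof}
We omit the superscript $\mu$. Let $p\in\cZ$. The functional $f\mapsto D_p(\zeta_\mu f)(o)$ on $\C[X]$ is $H$-invariant and vanishes on a power of the maximal ideal of $o$. Its translates by $G$ therefore define an invariant differential operator. By Theorem \ref{thm:knop}, the functional equals $f\mapsto(D_{p'}f)(o)$ for some $p'\in\cZ$. Taking $f=\zeta_\l$, we obtain
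\begin{equation}\label{eq:key}
\sum_{\nu\in\Omega_\mu}A_\nu(\l)\,p(x+\nu)=p'(x)\qquad(\l\in\Lambda).
\end{equation}

Fix $\nu\in\Omega_\mu$, and choose $p_\eta\in\cZ$ for each $\eta\in\Omega_\mu\setminus\{\nu\}$. The product $\prod_\eta\big(p_\eta(y)-p_\eta(x+\eta)\big)$ is a $W$-invariant polynomial in $y$ whose coefficients are polynomials in $x$. Substituting it for $p$ in (\ref{eq:key}) gives
\begin{equation}\label{eq:interp}
A_\nu(\l)\prod_{\eta\ne\nu}\big(p_\eta(x+\nu)-p_\eta(x+\eta)\big)=F(x)\qquad(\l\in\Lambda)
\end{equation}
with a polynomial $F$. For $p_\eta=|\cdot|^2$ every factor on the left has degree exactly one. This proves the existence of $a_\nu$. Since $\Lambda$ is Zariski dense in $E$, both (\ref{eq:key}) and (\ref{eq:interp}) hold identically in $x$ with $a_\nu(x)$ in place of $A_\nu(\l)$.

(1) The same substitution shows that the identities (\ref{eq:key}) have only one rational solution. As $p$ and $p'$ are invariant, the functions $a_{w\nu}(wx)$ are also a solution.

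(2) For $\l\in\Lambda$, both $x$ and $x+\mu$ are strictly dominant. Hence $|w(x+\mu)-x|>|\mu|$ for $w\neq1$, and $x+\mu$ is not conjugate to any $x+\eta$ with $\eta\in\Omega_\mu\setminus\{\mu\}$. So the $p_\eta$ can be chosen to make the product in (\ref{eq:interp}) nonzero at this point.

(3) Let $Y\subset E$ be an irreducible hypersurface. Let $\varepsilon(\nu,Y)$ be the number of $\eta\in\Omega_\mu\setminus\{\nu\}$ such that $x+\eta\in W(x+\nu)$ for all $x\in Y$. For these $\eta$ take $p_\eta=|\cdot|^2$. For the others, choose $p_\eta$ so that the corresponding factor does not vanish identically on $Y$. Then
\begin{equation}\label{eq:ord}
\ord_Ya_\nu+\varepsilon(\nu,Y)=\ord_YF\ge0 .
\end{equation}
Now let $\nu=\mu$. If $\eta$ is counted by $\varepsilon(\mu,Y)$, then $x+\eta=w(x+\mu)$ on $Y$ for a single $w\ne1$. This $w$ fixes a hyperplane, so $w=s_\gamma$ with $\gamma\in\Delta^+$. Since $\gamma$ is primitive, $\eta=\mu-i\gamma$ for an integer $i\ne0$, and $Y$ is the hyperplane $\gamma^\vee(x+\mu)=i$. The condition $\eta\in\Omega_\mu$ means that $1\le i\le\gamma^\vee(\mu)$. Hence $\varepsilon(\mu,Y)=\ord_YQ_\mu$, and (3) follows.

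(4) Take $\nu=w\mu$ and $Y=\{x:\delta(x)=\delta(\rho)+j\}$ with an integer $0\le j<\theta(\mu)$. The points $\l+\rho$ with $\l\in\Lambda$ and $\delta(\l)=j$ are Zariski dense in $Y$. At these points $\delta(\l+\nu)<0$, so $A_\nu(\l)=0$. Thus $F$ vanishes on $Y$, and the inequality (\ref{eq:ord}) is strict. By (1), its left-hand side does not change when $(\nu,Y)$ is replaced by $(\mu,w^{-1}Y)$. So $Q_\mu a_\mu$ vanishes on $w^{-1}Y$, which is the hyperplane $\theta(x)+\delta(\rho)+j=0$.
\end{proof}

Every element of $\Xi$ is a difference of two elements of $\Lambda$. So by (\ref{eq:top}) there is, for each $\nu\in\Xi$, a rational function $u_\nu$ with
$$u_\nu(x)=c_\l/c_{\l+\nu}\qquad(\l,\ \l+\nu\in\Lambda).$$
For $\mu\in\Lambda$ we have $u_\mu=a^\mu_\mu/c_\mu$. Let $w_0$ be the longest element of $W$.

\begin{Lemma}\label{lem:dual}
For $\mu\in\Lambda$ we have $\mu^*=-w_0\mu$ and
\begin{equation}\label{eq:dim}
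\frac{u_\mu(x)}{u_\mu(-x-\mu)}=\frac{d(\l+\mu)}{d(\l)} .
\end{equation}
\end{Lemma}
\begin{proof}
Computing the integral of $\zeta_\mu\zeta_\l\overline{\zeta_{\l+\mu}}$ over $G_co$ in two ways gives
$$a^\mu_\mu(x)/d(\l+\mu)=a^{\mu^*}_{-\mu}(x+\mu)/d(\l).$$
Thus $a^{\mu^*}_{-\mu}\ne0$. By Proposition \ref{prop:diff}(1), $a^{\mu^*}_\nu\neq0$ for $\nu=-w_0\mu$, and so $\eta=\mu^*-\nu\in\mathcal T$. Since $\nu$ is dominant for $\Delta^+$, we have $|\mu^*|^2\ge|\nu|^2+|\eta|^2$. But $|\mu^*|=|\nu|$, so $\eta=0$.

Complex conjugation of (\ref{eq:pieri}) gives $a^{\mu^*}_{\mu^*}(-w_0x)=a^\mu_\mu(x)$. Therefore $a^{\mu^*}_{-\mu}(x)=a^{\mu^*}_{\mu^*}(w_0x)=a^\mu_\mu(-x)$, and (\ref{eq:dim}) follows.
\end{proof}

In particular, $-w_0$ preserves $\Lambda$ and $\rho$. Hence it permutes the colors and preserves their values at $\rho$. It follows that $\Theta=-\Theta$, and that Proposition \ref{prop:diff}(4) holds for every $\theta\in W\delta$ as well.

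The next lemma uses an algebraic form of Harish-Chandra's recursion for the coefficients of a spherical function.

\begin{Lemma}\label{lem:string}
Let $\sigma\in\Sigma$, $s=s_\sigma$ and $\mu\in\Lambda$. Then $u_\mu(sx)/u_{s\mu}(x)$ belongs to the ring $R_\sigma$ of rational functions whose denominators are polynomials in $\sigma^\vee(x)$.
\end{Lemma}
\begin{proof}
Put $\Phi_\l=\zeta_\l/c_\l$. Then $\Phi_\mu\Phi_\l=\sum_{\nu\le\mu}b_\nu(\l)\Phi_{\l+\nu}$ with $b_\mu=1$. By Proposition \ref{prop:diff}(1), the function in question is $b_{s\mu}(\l)$ for generic $\l$.

For $\l=\l_0+\sum l_i\omega_i$ with $\l_0\in\Lambda_0$, set $M_\l=\varphi_{\l_0}\prod\Phi_{\omega_i}^{l_i}$. Then $M_\l M_\mu=M_{\l+\mu}$, and $M_\l-\Phi_\l$ is a combination of the finitely many $\Phi_\nu$ with $\nu<\l$. So the $M_\l$ form a basis of $\C[X]^H$, and they identify it with the semigroup algebra of $\Lambda$. The operator $D=D_p$ with $p=|\cdot|^2$ restricts to a differential operator on this algebra. Therefore
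$$DM_\l=|x|^2M_\l+\sum_{\eta>0}h_\eta(\l)M_{\l-\eta},$$
where the $h_\eta$ are polynomials.

Let $n=\sigma^\vee(\mu)$, and consider the Zariski dense set of those $\l$ for which $\l,\l-\sigma,\dots,\l-n\sigma$ lie in $\Lambda$. Let $g_j(\l)$ be the coefficient of $M_{\l-j\sigma}$ in $\Phi_\l$, so $g_0=1$. Since $\sigma$ is primitive and spans an edge of $\mathcal T$, the only weights between $\l-j\sigma$ and $\l$ are the $\l-i\sigma$ with $0\le i\le j$. The equation $D\Phi_\l=|x|^2\Phi_\l$ thus gives
$$j\,|\sigma|^2\big(\sigma^\vee(x)-j\big)\,g_j(\l)=\sum_{i<j}h_{(j-i)\sigma}(\l-i\sigma)\,g_i(\l).$$
Hence $g_0,\dots,g_n\in R_\sigma$. Let $t_i$ be the coefficient of $M_{\mu-i\sigma}$ in $\Phi_\mu$, taken to be zero if $\mu-i\sigma\notin\Lambda$. The coefficient of $M_{\l+\mu-j\sigma}$ in $\Phi_\mu\Phi_\l$ is
$$\sum_{i\le j}t_i\,g_{j-i}(\l)=\sum_{i\le j}b_{\mu-i\sigma}(\l)\,g_{j-i}(\l+\mu-i\sigma).$$
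By induction, $b_{\mu-j\sigma}\in R_\sigma$ for all $j\le n$. Since $s\mu=\mu-n\sigma$, this proves the lemma.
\end{proof}

\section{Cocycles}\label{section:cocycles}

The functions $N_\nu=Q_\nu u_\nu$ satisfy
\begin{equation}\label{eq:cocycle}
N_{\nu+\mu}(x)=N_\nu(x)\,N_\mu(x+\nu)\qquad(\nu,\mu\in\Xi),
\end{equation}
and $N_\mu$ is a polynomial for $\mu\in\Lambda$.

Call a rational function $f(z)$ \emph{monic} if it is a quotient of monic polynomials. Its degree is the difference of their degrees. For $n\ge0$ put
$$f^{[n]}(z)=f(z)f(z+1)\cdots f(z+n-1),\qquad f^{[-n]}(z)=1/f^{[n]}(z-n).$$
We shall repeatedly use the following observation on monic $f$:
\begin{equation}\label{eq:obs}
\text{if $f^{[n]}$ is a polynomial for some $n>0$, then $f=1$ or $\deg f>0$.}
\end{equation}
Indeed, if $\deg f\le0$, then $f^{[n]}=1$, so $f$ is periodic and hence constant.

For a form $\ell$, the \emph{$\ell$-part} of a nonzero rational function on $E$ is the product of its factors of the type $\ell(x)+\mathrm{const}$, with their multiplicities. We regard it as a monic function of $z=\ell(x)$. The following lemma is a version of M.~Sato's theorem on $b$-functions (\cite{SSM90}, Appendix). We include a proof of the form that we need.

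\begin{Lemma}\label{lem:sato}
For every primitive form $\ell$ there is a monic function $f_\ell$ such that the $\ell$-part of $N_\nu$ is $f_\ell^{[\ell(\nu)]}$ for all $\nu\in\Xi$. Let $n_\ell=\deg f_\ell$ and $\cF=\{\ell:n_\ell>0\}$. Then $\cF$ is a finite set of positive forms, and
\begin{equation}\label{eq:sato}
N_\nu(x)=t(\nu)\prod_{\ell\in\cF}f_\ell^{[\ell(\nu)]}\big(\ell(x)\big)
\end{equation}
for some character $t\colon\Xi\to\C^\times$.
\end{Lemma}
\begin{proof}
Let $Y\subset E$ be an irreducible hypersurface, and let $\Xi_Y\subset\Xi$ be the group of translations preserving it. If $\nu\in\Xi_Y$, then $Y+\C\nu=Y$. So $\Xi/\Xi_Y$ is free of positive rank. Put $\chi(\nu)=\ord_YN_\nu$. By (\ref{eq:cocycle}),
$$\chi(\nu+\mu)-\chi(\nu)=\ord_{Y+\nu}N_\mu .$$
If $\mu\in\Xi_Y$, this identity with $\nu$ and $\mu$ interchanged gives $\chi(\nu+\mu)=\chi(\nu)+\chi(\mu)$. Then $N_\mu$ has order $\chi(\mu)$ along infinitely many hypersurfaces $Y+\nu$, so $\chi(\mu)=0$.

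Thus $\chi$ is a function on $\Xi/\Xi_Y$. Each of its differences has finite support, and it is nondecreasing in the directions of $\Lambda$. If $\Xi/\Xi_Y$ has rank at least two, the first property makes $\chi$ constant outside a finite set. The second then makes it constant, hence zero.

Consequently only hyperplanes $\ell(x)=\mathrm{const}$, with $\ell$ a primitive form, occur in the divisor of $N_\nu$. Moreover, the $\ell$-part of $N_\nu$ depends only on $\ell(\nu)$. Let $f_\ell$ be its value for $\ell(\nu)=1$. By (\ref{eq:cocycle}), it equals $f_\ell^{[\ell(\nu)]}$ in general. In particular $n_{-\ell}=-n_\ell$, and $f_{-\ell}=1$ if and only if $f_\ell=1$.

If $\ell$ takes a positive value on $\Lambda$, then $f_\ell=1$ or $n_\ell>0$ by (\ref{eq:obs}). So, when $f_\ell\ne1$, exactly one of the forms $\pm\ell$ belongs to $\cF$, and that one is positive. Every element of $\cF$ contributes to the degree of $N_{2\rho}$, so $\cF$ is finite. This proves (\ref{eq:sato}), and $t$ is a character by (\ref{eq:cocycle}).
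\end{proof}

\begin{Lemma}\label{lem:sym}
{\rm(1)} Every pseudoroot is positive or negative, and $\Theta^+\subset\cF$. If $\theta\in\Theta^+$ and $n_\theta=1$, then $f_\theta(z)=z+\delta(\rho)$ for every color $\delta\in W\theta$.

{\rm(2)} Let $\ell\in\cF$ and let $s=s_\sigma$ with $\sigma\in\Sigma$. Then either $s\ell$ is negative, or $s\ell\in\cF$ and $f_{s\ell}=f_\ell$.
\end{Lemma}
\begin{proof}
(1) Suppose that $\theta\in W\delta$ takes a positive value on $\Lambda$. By Proposition \ref{prop:diff}(4), the remark after Lemma \ref{lem:dual}, and (\ref{eq:obs}), the function $f_\theta(z)/(z+\delta(\rho))$ is $1$ or has positive degree. Hence $\theta\in\cF$, and all the assertions follow.

(2) Suppose that $n=(s\ell)(\mu)>0$ for some $\mu\in\Lambda$. Then $\ell$ is not proportional to $\sigma^\vee$. Since $s$ permutes $\Delta^+\setminus\{\sigma\}$, the quotient $Q_\mu(sx)/Q_{s\mu}(x)$ depends only on $\sigma^\vee(x)$. So the $\ell$-part of $u_\mu(sx)/u_{s\mu}(x)$ is $(f_{s\ell}/f_\ell)^{[n]}$. It is a polynomial by Lemma \ref{lem:string}. Hence $f_{s\ell}/f_\ell$ is $1$ or has positive degree. The same argument applies with $\ell$ and $s\ell$ interchanged, so $f_{s\ell}=f_\ell$.
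\end{proof}

\begin{Lemma}\label{lem:balance}
We have
\begin{equation}\label{eq:balance}
\sum_{\ell\in\cF}n_\ell\,\ell=\sum_{\gamma\in\Delta^+}\gamma^\vee .
\end{equation}
If $B$ is adapted, then
\begin{equation}\label{eq:t}
t(\mu)=\prod_{\gamma\in\Delta^+}\gamma^\vee(\rho)^{\gamma^\vee(\mu)}\prod_{\ell\in\cF}\ell(\rho)^{-n_\ell\ell(\mu)} .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\mu\in\Lambda$ be interior. By (\ref{eq:schur}),
$$u_\mu(j\mu+\rho)=\frac{d((j+1)\mu)}{d(j\mu)}\cdot
\frac{\int_{G_c}|\varphi_\mu(go)|^{2j+2}dg}{\int_{G_c}|\varphi_\mu(go)|^{2j}dg}
\ \longrightarrow\ \max_{G_co}|\varphi_\mu|^2\qquad(j\to\infty).$$
The limit is finite and at least $1$. By (\ref{eq:sato}), the left-hand side is a rational function of $j$ of degree $\sum n_\ell\ell(\mu)-\sum\gamma^\vee(\mu)$. So this degree is zero. Since the interior weights generate $\Xi$, we obtain (\ref{eq:balance}).

Comparison of leading coefficients now shows that $t$ is positive and that $\log\max_{G_co}|\varphi_\mu|^2$ equals
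$$J(\mu)=\log t(\mu)+\sum_{\ell\in\cF} n_\ell\,\ell(\mu)\log\ell(\mu)-\sum_{\gamma\in\Delta^+}\gamma^\vee(\mu)\log\gamma^\vee(\mu).$$
Here $\log t$ is linear, so $J$ extends to a smooth function on the interior of the real cone spanned by $\Lambda$. By (\ref{eq:balance}) it is homogeneous of degree one. It is nonnegative at the lattice points, hence everywhere. If $B$ is adapted, then $J(\rho)=0$ by Lemma \ref{lem:adapted}. The differential of $J$ at $\rho$ must therefore vanish, and in view of (\ref{eq:balance}) this is (\ref{eq:t}).
\end{proof}

\section{Proof of the Main Theorem}\label{section:proof}

It remains to find the functions $f_\ell$.

\begin{Thm}\label{thm:factors}
We have $\cF=\Theta^+$. For $\theta\in\Theta^+$, and for any choice of the color defining $k_\theta$,
$$f_\theta(z)=\begin{cases}z+k_\theta&\text{if }2\theta\notin\Delta^\vee,\\
(z+k_\theta)(z+k'_\theta)&\text{if }2\theta\in\Delta^\vee.\end{cases}$$
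\end{Thm}
\begin{proof}
\emph{Step 1: one simple reflection.} Let $\sigma\in\Sigma$ and $s=s_\sigma$. Let $\cF_\sigma$ be the set of $\ell\in\cF$ for which $s\ell$ is negative. For such $\ell$,
\begin{equation}\label{eq:flip}
\ell+(-s\ell)=\ell(\sigma)\,\sigma^\vee
\end{equation}
is a sum of two positive forms, so $\ell(\sigma)$ is a positive integer. By Lemma \ref{lem:sym}(2), $s$ permutes $\cF\setminus\cF_\sigma$ and preserves the degrees $n_\ell$. These forms therefore contribute zero when (\ref{eq:balance}) is evaluated at $\sigma$. We get
\begin{equation}\label{eq:two}
\sum_{\ell\in\cF_\sigma}n_\ell\,\ell(\sigma)=2 .
\end{equation}
Since $\sigma^\vee(s\rho)<0$, there is a color $\delta$ with $\delta(s\rho)<0$. By Lemma \ref{lem:sym}(1), $s\delta$ is negative, and both $\delta$ and $\delta'=-s\delta$ belong to $\Theta^+\cap\cF_\sigma$. There are two cases.

(a) Let $\delta'\ne\delta$. Then (\ref{eq:two}) gives $\cF_\sigma=\{\delta,\delta'\}$ and $n_\delta=n_{\delta'}=1$. Neither form is proportional to a coroot, since $\sigma^\vee$ is the only positive coroot that $s$ makes negative.

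(b) Let $\delta'=\delta$. Then $\sigma^\vee=j\delta$ for an integer $j$ with $j\delta(\sigma)=2$, so $j$ is $1$ or $2$. As $\delta$ spans an edge of the cone of positive forms, (\ref{eq:flip}) shows that $\cF_\sigma=\{\delta\}$. By (\ref{eq:two}), $n_\delta=j$.

Recall that $\Delta$ is reduced. So in both cases every $\ell\in\cF_\sigma$ is a pseudoroot, with $n_\ell=2$ if $2\ell\in\Delta^\vee$ and $n_\ell=1$ otherwise.

\emph{Step 2: the degrees.} Let $\ell\in\cF$. The form $w_0\ell$ is negative by Lemma \ref{lem:dual}. Write $w_0$ as a product of simple reflections and apply them to $\ell$ one at a time. By Lemma \ref{lem:sym}(2), we reach an element of some $\cF_\sigma$ without changing $f_\ell$. Hence the conclusion of Step 1 holds for all $\ell\in\cF$. Together with Lemma \ref{lem:sym}(1), this proves that $\cF=\Theta^+$ and settles the case $2\theta\notin\Delta^\vee$.

\emph{Step 3: the quadratic factors.} Let $2\theta\in\Delta^\vee$ and let $\delta\in W\theta$ be any color. Two conjugate positive coroots are always joined by a chain of simple reflections passing only through positive coroots. Indeed, each is joined in this way to a simple coroot, and conjugate simple coroots are joined through subsystems of type $A_2$. Hence $f_\theta=f_\delta$. Since $\delta$ takes the value $1$ on $\Lambda$, Proposition \ref{prop:diff} shows that $f_\delta$ is a polynomial divisible by $z+\delta(\rho)$. So $f_\theta=(z+k_\theta)(z+k)$ for some $k$.

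Take $\mu\in\Lambda$ with $n=\theta(\mu)>0$. The $\theta$-part of $u_\mu$ is $g^{[n]}$, where
$$g(z)=\frac{(z+k_\theta)(z+k)}{z\,(z+\frac12)}=1+\frac{k_\theta+k-\frac12}{z}+O(z^{-2}).$$
The $\theta$-part of the left-hand side of (\ref{eq:dim}) is therefore
$$\frac{g^{[n]}(z)}{g^{[n]}(-z-n)}=1+\frac{n(2k_\theta+2k-1)}{z}+O(z^{-2}).$$
By Weyl's dimension formula, the $\theta$-part of $d(x-\rho)$ is a polynomial of degree $m_\theta$. So the $\theta$-part of the right-hand side of (\ref{eq:dim}) is $1+nm_\theta/z+O(z^{-2})$. Hence $k=k'_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:factors}, the quotient in (\ref{eq:c}) does not depend on the choices of colors. All arguments of the gamma functions in it are positive at $x=\rho$. This needs checking only when $2\theta$ is a coroot. In that case $2\theta$ can be lowered by simple reflections to a simple coroot. By Step 1 this coroot is $2\delta$ for a color $\delta$, and $\theta(\rho)\ge\delta(\rho)$. With this choice of $\delta$ we have $\theta(\rho)+k'_\theta\ge(m_\theta+1)/2>0$.

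Since $c_0=1$, we have $c_\l=1/u_\l(\rho)=Q_\l(\rho)/N_\l(\rho)$. Write
$$[\ell,k]_\l=\frac{\big(\ell(\rho)+k\big)_{\ell(\l)}}{\ell(\rho)^{\ell(\l)}}
=\frac{\Gamma_\ell(\l+\rho;k)}{\Gamma_\ell(\rho;k)} .$$
Then (\ref{eq:sato}), (\ref{eq:t}) and Theorem \ref{thm:factors} give
$$c_\l=\prod_{\gamma\in\Delta^+}[\gamma^\vee,0]_\l\ \prod_{\theta\in\Theta^+}[\theta,k_\theta]_\l^{-1}
\prod_{\theta\in\Theta^+,\ 2\theta\in\Delta^\vee}[\theta,k'_\theta]_\l^{-1}=\bc(\l+\rho).\qedhere$$
\end{proof}

\appendix
\section{Appendix: The $\bc$-function}

The function (\ref{eq:c}) is not only an interpolation of the constants $c_\l$. At complex arguments it evaluates an integral over the compact group. We extend $d(\l)$ to a polynomial on $E$ by Weyl's formula.

\begin{Prop}
Let $\l=\sum z_i\omega_i$ with $\operatorname{Re}z_i>0$. If $B$ is adapted, then
$$\int_{G_c}\prod_{i=1}^r|\varphi_{\omega_i}(go)|^{2z_i}\,dg=\frac{1}{d(\l)\,\bc(\l+\rho)} .$$
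\end{Prop}
\begin{proof}
For positive integers $z_i$ this follows from (\ref{eq:schur}) and Theorem \ref{thm:main}. Both sides are holomorphic for $\operatorname{Re}z_i>0$. Fix all variables but one, called $z$. Then both sides are $O(|z|^be^{a\operatorname{Re}z})$ on $\operatorname{Re}z\ge1$ for some $a$ and $b$. For the right-hand side this follows from Stirling's formula, since the terms $z\log z$ cancel by (\ref{eq:balance}). Now apply Carlson's theorem in each variable in turn.
\end{proof}

\begin{Ex}
Let $G$ be simply connected and semisimple, and let $H$ be a semisimple symmetric subgroup. For a restricted root $\alpha$ of multiplicity $m_\alpha$, put $x_\alpha=(x,\alpha)/(\alpha,\alpha)$. The positive pseudoroots correspond to the indivisible positive restricted roots $\alpha$.

If $2\alpha$ is a root, then $\theta(x)=x_\alpha/2$ and $2\theta\in\Delta^\vee$. Here $k_\theta=m_\alpha/4+m_{2\alpha}/2$ and $m_\theta=m_\alpha+m_{2\alpha}$. The corresponding factor of (\ref{eq:c}) is
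$$\frac{2^{-x_\alpha}\,\Gamma(x_\alpha)}
{\Gamma\big(\frac{x_\alpha}2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2\big)\,
\Gamma\big(\frac{x_\alpha}2+\frac{m_\alpha}4+\frac12\big)} .$$
Otherwise $\theta(x)=x_\alpha$, $k_\theta=m_\alpha/2$ and $k'_\theta=1/2$. Whether the coroot is $\theta$ or $2\theta$, the factor is then a constant multiple of $\Gamma(x_\alpha)/\Gamma(x_\alpha+m_\alpha/2)$. We recover the Gindikin--Karpelevich formula.
\end{Ex}

The next two spaces are not symmetric. Their semigroups and roots are listed in \cite{Kr79} and \cite{BP15}.

\begin{Ex}
For $X=\mathrm{Spin}_9/\mathrm{Spin}_7$, the semigroup $\Lambda$ consists of the weights $\l=p\varpi_1+q\varpi_4$ with $p,q\ge0$, and $\rho=2\varpi_1+3\varpi_4$. The positive coroots are $2p+q$ and $q$. The positive pseudoroots are $p$, $p+q$ and $q$, with $k_\theta=2$, $2$ and $3$. Hence
$$c_\l=\frac{2^p\,5^{p+q}}{7^{2p+q}}\cdot\frac{(7)_{2p+q}\,(3)_q}{(4)_p\,(7)_{p+q}\,(6)_q}.$$
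\end{Ex}

\begin{Ex}
For $X=\mathrm{SL}_{2n+1}/\mathrm{Sp}_{2n}$, every dominant weight $\l=(\l_1,\dots,\l_{2n+1})$ belongs to $\Lambda$. The simple roots of $X$ are the $\varepsilon_i-\varepsilon_{i+2}$. For $i<j$, the form $l_{ij}=\l_i-\l_j$ is a coroot if $j-i$ is even, and a pseudoroot with $k_\theta=1$ if $j-i$ is odd. Hence
$$c_\l=\prod_{\substack{i<j\\ j-i\ \mathrm{even}}}\frac{(j-i)_{l_{ij}}}{(j-i)^{l_{ij}}}
\ \prod_{\substack{i<j\\ j-i\ \mathrm{odd}}}\frac{(j-i)^{l_{ij}}}{(j-i+1)_{l_{ij}}} .$$
For the standard representation this is $\dfrac{1\cdot3\cdots(2n-1)}{2\cdot4\cdots(2n)}$.
\end{Ex}

\end{document}
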